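# An exact reduction of Einstein equations to two scalar wave equations based on a convex Dirac gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the vacuum Einstein equations on asymptotically flat maximal slices to a Hamiltonian system for two unconstrained scalar fields, with no smallness assumption. The spatial gauge is a variant of Dirac gauge, in which the power 3/2 of the inverse conformal metric is divergence-free. It derives from a strictly convex energy, so it has no Gribov copies and its shift operator is always invertible. In this gauge, as in Dirac's, the unit determinant condition is an equation of Monge–Ampère type. We prove that it has exactly one solution for every transverse traceless tensor, however large. The two fields and their momenta are then global canonical coordinates on the maximal data that admit the gauge. They are restricted only by Yamabe positivity, and the ADM mass diverges at the boundary of that condition. The fields obey two quasi-linear scalar wave equations, and the Cauchy problem is locally well posed.

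## I. Introduction and motivations

The fully constrained formulation of Bonazzola, Gourgoulhon, Grandclément and Novak [1] combines maximal slicing with Dirac gauge. It evolves two scalar potentials and rebuilds the rest of the metric from elliptic equations. We present here a version of this scheme in which every step is proved to be uniquely solvable in the strong field regime.

### A. Motivations for a non-perturbative reduction

In Ref. [1] the two potentials determine the transverse traceless (TT) part of the conformal metric. The trace is then found by an iteration that enforces the unit determinant. This iteration was observed to converge, but no argument shows that a solution exists, is unique, or is positive definite for large potentials.

Later work improved other steps. Hyperbolicity of the evolution sector, with the elliptic fields regarded as given, was analyzed in Ref. [2]. In Ref. [3] the original scheme was seen to jump to an unphysical branch at large amplitude, a form of the non-uniqueness found by Pfeiffer and York [4]. That work introduced a hierarchical elliptic sector with local uniqueness, which was recently refined in Ref. [5]. Better potentials were constructed in Ref. [6], where the trace is taken as known. On the mathematical side, Andersson and Moncrief [7] proved well-posedness for a related elliptic-hyperbolic system, which evolves all the components of the metric.

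The search for two free canonical pairs goes back to Dirac [8] and to Arnowitt, Deser and Misner (ADM) [9], whose reductions are formal or perturbative. The conformal approach of York [10] and of Fischer and Moncrief [11] is non-perturbative. However, it describes the reduced phase space as the cotangent bundle of a quotient, and does not supply free functions as coordinates. Chen and Klainerman [12] have recently solved the constraints in terms of four free scalars, on an exterior region and near Schwarzschild data. To our knowledge, free canonical coordinates have not been obtained without a smallness assumption.

Our starting point is that the determinant condition is a concave, fully nonlinear elliptic equation. It is the real form of the Monge–Ampère equation for $(n-1)$-plurisubharmonic functions [13,14], and it can be solved for data of any size.

### B. Motivations for a modified Dirac gauge

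A parametrization of the metrics that satisfy a gauge condition is not sufficient. Different parameters should describe different geometries, and the equation for the shift should be solvable. Neither property is established in Refs. [1–3,5,6]. We obtain both by replacing Dirac's condition on the inverse conformal metric $a=(\tilde\gamma^{ij})$ with

$$\partial_j\,(a^{3/2})^{ij}=0 .$$

The two conditions agree at linear order, and both hold for conformally flat data. The exponent 3/2 makes the condition the Euler–Lagrange equation of a convex, conformally invariant energy. The closest earlier gauges are the $n$-harmonic and conformal harmonic coordinates of Ref. [15].

### C. Plan of the paper

Section II fixes the equations and the function spaces. In Sec. III we parametrize all the metrics in the gauge by two arbitrary functions (Theorem 1); this result also applies to the original Dirac gauge. In Sec. IV we prove that the new gauge is unique and that its shift operator is invertible (Theorem 2). Section V solves the constraints and gives the canonical form of the equations (Theorem 3). The wave equations and the Cauchy problem are treated in Sec. VI (Theorem 4). Section VII states the scope of the results, and two auxiliary proofs are given in the appendices.

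## II. 3+1 equations on maximal slices

### A. Conformal decomposition

The slices are copies of $\mathbb R^3$, with Cartesian coordinates, and tensors are treated as matrices. We write $A:B=A_{ij}B_{ij}$, $(\nabla X)_{ij}=\partial_jX^i$ and $(\operatorname{div}B)_i=\partial_jB_{ij}$. The 3-metric and the extrinsic curvature are decomposed as

$$\gamma=\Psi^4a^{-1},\qquad \det a=1,\qquad K=\Psi^{-2}\hat A. \tag{1}$$

The conformal Killing operator of $a^{-1}$ is

$$\delta_Xa=\nabla X\,a+a\,\nabla X^T-\tfrac23(\operatorname{div}X)\,a-X\cdot\nabla a. \tag{2}$$

Maximal slicing and the momentum constraint read

$$a:\hat A=0,\qquad \int\hat A:\delta_Xa=0\quad\text{for all }X\in C_c^\infty. \tag{3}$$

Let $\tilde\Delta=\partial_ia^{ij}\partial_j$ and $|\hat A|^2=\operatorname{tr}(a\hat Aa\hat A)$, and let $\tilde R$ be the scalar curvature of $a^{-1}$. The Hamiltonian constraint and the equation for the lapse $N$ are

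$$-8\tilde\Delta\Psi+\tilde R\Psi=|\hat A|^2\Psi^{-7}, \tag{4}$$

$$-\partial_i(\Psi^2a^{ij}\partial_jN)+\Psi^{-6}|\hat A|^2N=0. \tag{5}$$

With shift $\beta$, and with $D$ the connection of $\gamma$, the dynamical equations are

$$\partial_t\gamma=\mathcal L_\beta\gamma-2NK,\qquad \partial_tK=\mathcal L_\beta K-DDN+N(\mathrm{Ric}-2K\gamma^{-1}K). \tag{6}$$

The first of them implies

$$\partial_ta=\nu\,a\hat Aa-\delta_\beta a,\qquad \nu:=2N\Psi^{-6}. \tag{7}$$

### B. Function spaces

Throughout, $k\ge4$ is an integer and $H^m$ is the usual Sobolev space. Fields with a $1/r$ tail belong to

$$\mathcal X^m=\{v\in L^6:\ \nabla v\in H^{m-1}\}.$$

For $m\ge2$ this is an algebra of continuous functions that vanish at infinity, and it multiplies $H^j$ for $j\le m$. Sources belong to $\mathcal W^m=H^{m-2}\cap(\mathcal X^1)^*$. This space contains $L^1\cap H^{m-2}$ and all divergences of $H^{m-1}$ fields.

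We use the following standard consequence of the Lax–Milgram lemma and of difference quotients.

**(E)** Let $m\ge4$, and suppose that the bilinear form

$$\int c_2\nabla X\nabla Y+c_1X\nabla Y+c_1'Y\nabla X+c_0XY$$

is coercive on $\mathcal X^1$. Suppose that $c_2$ is a constant plus an element of $\mathcal X^{m-1}$, that $c_1,c_1'\in H^{m-1}$, and that $c_0\in L^1\cap H^{m-2}$. Then the associated operator is an isomorphism from $\mathcal X^m$ to $\mathcal W^m$, and its inverse depends smoothly on the coefficients.

Fluxes at infinity are computed with cut-offs $\chi_R=\chi(x/R)$. Since $\|\nabla\chi_R\|_{L^3}$ is independent of $R$, Hölder's inequality gives the following rule.

**(F)** The product of an $L^6$ field and an $L^2$ field has no flux at infinity.

## III. Resolution of the divergence and determinant conditions

Our aim in this section is to describe the set

$$\mathcal S^k=\{\sigma=\sigma^T>0:\ \sigma-I\in H^k,\ \operatorname{div}\sigma=0,\ \det\sigma=1\}.$$

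Dirac gauge is the condition $a\in\mathcal S^k$. Our gauge will be $a^{3/2}\in\mathcal S^k$.

### A. Two potentials for a TT tensor

The bundle of complex graviton polarizations is trivial, as shown by Palmerduca and Qin [16]. We need a basis of it that also respects the reality of the fields.

Write the direction of the wave vector as $n=(2\operatorname{Re}\bar s_1s_2,\ 2\operatorname{Im}\bar s_1s_2,\ |s_1|^2-|s_2|^2)$, where $s\in\mathbb C^2$ is a unit vector. Set

$$\mathbf m=2^{-1/2}\big(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ -2s_1s_2\big),\qquad e=\mathbf m\otimes\mathbf m .$$

Then $\mathbf m\cdot n=\mathbf m\cdot\mathbf m=0$ and $|\mathbf m|=1$, so $(e,\bar e)$ is an orthonormal basis of TT polarizations. With $d^2=2|s_1|^8+2|s_2|^8$, define

$$\alpha_1=(\bar s_1^4+\bar s_2^4)/d,\qquad \alpha_2=i(\bar s_1^4-\bar s_2^4)/d,$$

$$E_1=\alpha_1e+\bar\alpha_2\bar e,\qquad E_2=\alpha_2e-\bar\alpha_1\bar e. \tag{8}$$

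These two tensors are orthonormal. They do not depend on the phase of $s$, so they are smooth functions of $n$. The map $s\mapsto(-\bar s_2,\bar s_1)$ reverses $n$ and conjugates $e$, $\alpha_1$ and $\alpha_2$. Hence $E_A(-n)=\overline{E_A(n)}$.

The Fourier multiplier $E:(q_1,q_2)\mapsto E_1q_1+E_2q_2$ is therefore an isometry from $H^m(\mathbb R^3,\mathbb R^2)$ onto the real TT tensors of class $H^m$. In particular no derivative is lost.

The symbol satisfies $|E(\kappa)-E(\kappa')|\,|\kappa'|\le C|\kappa-\kappa'|$. For a function $c\in\mathcal X^k$, the Fourier transform of $[c,E^*]\partial_jw$ is thus bounded by $C|\widehat{\nabla c}|*|\hat w|$. Since $H^{k-1}$ is an algebra,

$$\|[c,E^*]\partial_jw\|_{H^{k-1}}\le C\|\nabla c\|_{H^{k-1}}\|w\|_{H^{k-1}}. \tag{9}$$

### B. Monge–Ampère equation for the trace

Set $T(M)=\frac12(I\operatorname{tr}M-M)$ and $\Pi u=T(\nabla^2\Delta^{-1}u)$. As in Refs. [1,9], a divergence-free symmetric tensor $\tau$ splits uniquely as

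$$\tau=Eq+\Pi u,\qquad q=E^*\tau,\qquad u=\operatorname{tr}\tau. \tag{10}$$

We must therefore solve, for $u\in H^k$,

$$\sigma:=I+h+\Pi u>0,\qquad \det\sigma=1, \tag{11}$$

with $h=Eq$. We shall do so for every symmetric traceless $h\in H^k$, transverse or not.

Let $B$ be a positive definite matrix field with $B-I\in H^k$, and put

$$\Lambda_Bu=B:\Pi u=T(B):\nabla^2\Delta^{-1}u. \tag{12}$$

The matrix $T(B)$ is positive definite. We show in Appendix A that $\Lambda_B$ and its adjoint are isomorphisms of $H^m$ for $0\le m\le k$.

The derivative of $\log\det\sigma$ with respect to $u$ is $\Lambda_{\sigma^{-1}}$. By the implicit function theorem, the set of $h$ for which (11) is solvable is open, and $u$ depends smoothly on $h$. This set contains $h=0$.

The solution is unique. Indeed, two solutions satisfy $\Lambda_B(u_1-u_0)=0$, with $B=\int_0^1[(1-t)\sigma_0+t\sigma_1]^{-1}dt$.

For any solution, $u=\operatorname{tr}\sigma-3\ge0$ by the arithmetic-geometric mean inequality. Expanding the determinant gives $u=O(|\sigma-I|^2)$, so $u\in L^1\cap L^\infty$. The Newtonian potential $\phi=\Delta^{-1}u$ is thus non-positive, of class $C^4$, and zero at infinity.

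### C. A lower barrier

Fix $h$. By a cut-off, write $h=h_1+h_2$ with both terms traceless, $h_1$ supported in $r\le R$, and $h_2$ so small that (11) is solvable for $2h_2$. Let $\phi_2$ be the corresponding potential.

Choose $b\ge1$ with $2h_1\ge(1-b)I$. Let $\mu(r)\ge1$ be smooth, equal to $b^{3/2}$ for $r\le R$ and to 1 for $r\ge2R$. Define

$$\lambda(r)=\Big(\frac3{r^3}\int_0^r\mu(\varrho)\,\varrho^2d\varrho\Big)^{2/3},\qquad \phi_1(r)=-\int_r^\infty\varrho\,(\lambda(\varrho)-1)\,d\varrho .$$

Then $\phi_1\le0$ and $\phi_1=O(1/r)$. The matrix $I+T(\nabla^2\phi_1)$ has the radial eigenvalue $\lambda$ and the double eigenvalue $\lambda+r\lambda'/2=\mu\lambda^{-1/2}$. It has determinant $\mu^2\ge1$, and it equals $bI$ for $r\le R$. Hence $I+2h_1+T(\nabla^2\phi_1)$ is uniformly positive, with determinant at least 1.

Put $\underline\phi=(\phi_1+\phi_2)/2$ and $\underline\sigma_t=I+th+tT(\nabla^2\underline\phi)$ for $0\le t\le1$. This is a convex combination of $I$ and the two matrices $I+2h_A+T(\nabla^2\phi_A)$. Since $\log\det$ is concave,

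$$\det\underline\sigma_t\ge1,\qquad \underline\sigma_t\ge c_*I, \tag{13}$$

with $c_*>0$ independent of $t$.

### D. A priori bounds and existence

Let $\sigma,u,\phi$ solve (11) with $h$ replaced by $th$. We bound $u$ in $H^k$, uniformly in $t$. The second step below is the Laplacian estimate of Aubin and Yau, in the form that uses a subsolution [17].

*Bound on $\phi$.* Let $Lv=\sigma^{-1}:T(\nabla^2v)$, an elliptic operator. By (13) and the arithmetic-geometric mean inequality,

$$L(t\underline\phi-\phi)=\operatorname{tr}(\sigma^{-1}\underline\sigma_t)-3\ \ge\ \max\big(0,\ c_*\operatorname{tr}\sigma^{-1}-3\big). \tag{14}$$

The maximum principle gives $\underline\phi\le t\underline\phi\le\phi\le0$. By Newton's theorem, $4\pi r$ times the spherical mean of $-\phi$ tends to $\|u\|_{L^1}$ as $r\to\infty$. The same quantity for $-\underline\phi$ is bounded, so $\|u\|_{L^1}\le C$.

*Bound on $\sigma$.* Applying $\Delta$ to $\log\det\sigma=0$ gives

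$$\sigma^{-1}:\Delta\sigma=\sum_l\operatorname{tr}\big[(\sigma^{-1}\partial_l\sigma)^2\big]\ge0 .$$

Thus $Lu\ge-C_h\operatorname{tr}\sigma^{-1}$, where $C_h=\sup|\Delta h|$. Put $A=(1+C_h)/c_*$ and $f=u+A(t\underline\phi-\phi)$. By (14),

$$Lf\ge\operatorname{tr}\sigma^{-1}-3A .$$

The function $f$ vanishes at infinity. If it has a positive maximum, then $\operatorname{tr}\sigma^{-1}\le3A$ at that point. Since $\det\sigma=1$, we have there $f\le u\le\operatorname{tr}\sigma\le(\operatorname{tr}\sigma^{-1})^2\le9A^2$. In all cases

$$0\le u\le9A^2+A\sup|\underline\phi|. \tag{15}$$

The eigenvalues of $\sigma$ therefore lie in a fixed compact subset of $(0,\infty)$, and $\nabla^2\phi=uI-2\Pi u$ is bounded.

*Higher derivatives.* The equation for $\phi$ is now concave and uniformly elliptic, and $h\in C^{2,1/2}$. The Evans–Krylov theorem (Ref. [18], Theorem 17.14) bounds a Hölder norm of $\nabla^2\phi$ on balls of a fixed small radius. Schauder estimates for the differentiated equation then bound $\sup|\nabla\sigma|$.

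The $L^1$ and $L^\infty$ bounds control $\|u\|_{L^2}$. For $|\alpha|=m$ with $1\le m\le k$, differentiation gives

$$L\partial^\alpha\phi=-t\,\sigma^{-1}:\partial^\alpha h+\mathcal R_\alpha .$$

Here $\mathcal R_\alpha$ is a sum of products of at least two derivatives of $\sigma$, of total order $m$, with bounded coefficients. The Gagliardo–Nirenberg inequalities give $\|\mathcal R_\alpha\|_{L^2}\le C\|\sigma-I\|_{H^{m-1}}$. Since $L$ has Lipschitz coefficients,

$$\|\nabla^2v\|_{L^2}\le C\big(\|Lv\|_{L^2}+\|\nabla v\|_{L^2}\big).$$

Taking $v=\partial^\alpha\phi$ bounds $\|u\|_{H^m}$, by induction on $m$.

*Existence.* The set of $t\in[0,1]$ for which there is a solution is open and contains 0. It is also closed: a sequence of solutions has a subsequence that converges weakly in $H^k$ and locally uniformly, and the limit is uniformly positive. It therefore contains $t=1$, and we have proved the following.

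**Theorem 1.** *The map $\sigma\mapsto q=E^*(\sigma-I)$ is a bijection from $\mathcal S^k$ onto the whole of $H^k(\mathbb R^3,\mathbb R^2)$. Its inverse $\sigma(q)$ is smooth, with derivative*

$$\sigma'(q)\dot q=E\dot q-\Pi\,\Lambda_{\sigma^{-1}}^{-1}(\sigma^{-1}:E\dot q). \tag{16}$$

*This operator and its adjoint are bounded on $H^m$ for $0\le m\le k$, and they depend smoothly on $q$.*

Taking $a=\sigma(q)$ parametrizes all the conformal metrics of this class in Dirac gauge, and settles the reconstruction problem of Ref. [1].

## IV. The convex Dirac gauge

### A. Definition and uniqueness

From now on we set

$$\sigma:=a^{3/2},\qquad \operatorname{div}\sigma=0. \tag{17}$$

The metrics in this gauge are exactly the $a(q)=\sigma(q)^{2/3}$. Consider the energy density

$$W(a,F)=\tfrac13\operatorname{tr}(FaF^T)^{3/2},\qquad W_F=(FaF^T)^{1/2}Fa .$$

Energies of this type, and the identities used below, are familiar in nonlinear elasticity [19].

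We have $W=w(Fa^{1/2})$ with $w(M)=\frac13\operatorname{tr}(MM^T)^{3/2}$. The function $w$ is invariant under orthogonal transformations on both sides, so it suffices to compute its Hessian at $M=\operatorname{diag}(\lambda_i)$ with $\lambda_i>0$. Differentiating $w'(M)=(MM^T)^{1/2}M$ gives

$$w''[G,G]=\sum_{i,j}\frac{(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2)G_{ij}^2+\lambda_i\lambda_jG_{ij}G_{ji}}{\lambda_i+\lambda_j}\ \ge\ \sum_{i,j}\frac{\lambda_i^2+\lambda_j^2}{\lambda_i+\lambda_j}G_{ij}^2\ \ge\ \lambda_{\min}|G|^2. \tag{18}$$

A segment that starts at $I$ contains only finitely many singular matrices, and $W_F$ is continuous. Hence

$$[W_F(a,I+G)-W_F(a,I)]:G>0\quad\text{for }G\ne0. \tag{19}$$

Let $\mathcal G$ be the group of diffeomorphisms $\varphi=\mathrm{id}+\xi$ with $\xi\in\mathcal X^{k+1}$. Put $F=\nabla\varphi$ and $J=\det F$. The transformed metric is given by $a_\varphi\circ\varphi=J^{-2/3}FaF^T$. With the Piola identity, we obtain

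$$\sigma_\varphi\circ\varphi=J^{-1}W_FF^T,\qquad (\operatorname{div}\sigma_\varphi)\circ\varphi=J^{-1}\operatorname{div}W_F(a,F). \tag{20}$$

Suppose that both $a$ and $a_\varphi$ satisfy (17). Then $W_F(a,F)-W_F(a,I)$ is a divergence-free $L^2$ field, so it is orthogonal to $\nabla\xi$. By (19), $\nabla\xi=0$, and thus $\xi=0$. Each orbit of $\mathcal G$ therefore meets the gauge at most once.

### B. The shift operator

Let $\mathsf C=W_{FF}(a,I)$. It is symmetric, and uniformly positive by (18). By (E), the operator

$$\mathcal OX=-\operatorname{div}(\mathsf C\nabla X) \tag{21}$$

is an isomorphism from $\mathcal X^m$ to $\mathcal W^m$ for $m=k$ and $m=k+1$. The implicit function theorem then solves $\operatorname{div}W_F(a,I+\nabla\xi)=0$ for all $a$ near a given $a(q)$. Thus the orbits that meet the gauge form an open set.

Let $S$ be the derivative of $a\mapsto a^{3/2}$. It acts pointwise, as a self-adjoint isomorphism of symmetric matrices, and it maps $\{a^{-1}:\dot a=0\}$ onto $\{\sigma^{-1}:\dot\sigma=0\}$. Write $\delta_X\sigma=S\delta_Xa$. Differentiating the first equation in (20) and using (17), we get

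$$\delta_X\sigma^{ij}=(\mathsf C\nabla X)^{ij}+\partial_l(\sigma^{il}X^j-\sigma^{ij}X^l).$$

The last term is divergence-free, by antisymmetry in $j$ and $l$. Therefore

$$\operatorname{div}\delta_X\sigma=-\mathcal OX,\qquad \int\nabla Y:\delta_X\sigma=\int\nabla Y:\mathsf C\nabla X. \tag{22}$$

Taking $Y=X$ gives the Korn inequality

$$\|\nabla X\|_{L^2}\le C\|\delta_Xa\|_{L^2}. \tag{23}$$

Now let $\dot a\in H^{k-1}$ be symmetric, with $a^{-1}:\dot a=0$. By (22), there is exactly one $X\in\mathcal X^k$ for which $\tau=S\dot a-\delta_X\sigma$ is divergence-free. Since also $\sigma^{-1}:\tau=0$, Eqs. (10) and (16) show that $\tau=\sigma'(q)E^*\tau$. Collecting these facts gives the following.

**Theorem 2.** *The map $q\mapsto a(q)$ induces a bijection from $H^k(\mathbb R^3,\mathbb R^2)$ onto an open set of $\mathcal G$-orbits of conformal metrics. At every $q$ the operator $\mathcal O$ is invertible. Every symmetric $\dot a\in H^{k-1}$ with $a^{-1}:\dot a=0$ splits uniquely as*

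$$\dot a=\delta_Xa+a'(q)\dot q,\qquad X\in\mathcal X^k,\quad \dot q\in H^{k-1}. \tag{24}$$

## V. Resolution of the constraints

### A. Momentum constraint

Let $p\in H^{k-1}(\mathbb R^3,\mathbb R^2)$ be arbitrary. We look for $\hat A$ in the form

$$\hat A=\operatorname{tf}\,S\big(Ep+\operatorname{sym}\nabla Y\big),\qquad \operatorname{tf}M:=M-\tfrac13(a:M)\,a^{-1}. \tag{25}$$

Whenever $a^{-1}:\dot a=0$, we have $\hat A:\dot a=(Ep+\nabla Y):S\dot a$. By (22), the constraint (3) becomes

$$\int\nabla Y:\mathsf C\nabla X=-\int Ep:\delta_X\sigma\quad\text{for all }X. \tag{26}$$

This is an equation for $\mathcal OY$ with a source in $\mathcal W^k$, so it has a unique solution $Y\in\mathcal X^k$. Since $\sigma'(q)\dot q$ is divergence-free and has TT part $E\dot q$,

$$\int\hat A:a'(q)\dot q=\int p\cdot\dot q,\qquad\text{that is,}\qquad p=a'(q)^*\hat A. \tag{27}$$

Every solution $\hat A\in H^{k-1}$ of (3) arises in this way. To see this, define $p\in H^{k-1}$ by (27), and let $M$ be the difference between $\hat A$ and the tensor (25). Then $M$ is orthogonal to both terms of (24). The choice $\dot a=aMa$ gives $M=0$.

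### B. Hamiltonian constraint

The curvature $\tilde R$ equals $-\partial_i\partial_ja^{ij}$ plus terms quadratic in $\nabla a$ [1]. Moreover $a-I$ equals $\frac23(\sigma-I)$ plus quadratic terms. By (17), $\tilde R$ is therefore a smooth function of $q$ with values in $L^1\cap H^{k-2}$.

Write $|\nabla v|_a^2=a^{ij}\partial_iv\partial_jv$, and define

$$\mathcal Q_q(v)=\int8|\nabla v|_a^2+\tilde Rv^2,\qquad \mathcal U^k=\{q\in H^k:\ \mathcal Q_q(v)>0\text{ for }0\ne v\in\mathcal X^1\}.$$

The term in $\tilde R$ is compact, so positivity implies coercivity and $\mathcal U^k$ is open. This is the Yamabe condition of Cantor and Maxwell [20]. We recall their argument in our spaces.

For any positive $\psi\in1+\mathcal X^k$,

$$\mathcal Q_q(v)=\int8\psi^2|\nabla(v/\psi)|_a^2+\psi^{-1}(-8\tilde\Delta\psi+\tilde R\psi)\,v^2. \tag{28}$$

Taking $\psi=\Psi$ shows that $q\in\mathcal U^k$ is necessary for (4).

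Conversely, let $q\in\mathcal U^k$. By (E) there is a $\psi_0\in1+\mathcal X^k$ with $8\tilde\Delta\psi_0=\tilde R\psi_0$. Its negative part is annihilated by $\mathcal Q_q$, and so vanishes. The strong maximum principle then gives $\psi_0>0$. With $\Psi=\psi_0\omega$, Eq. (4) becomes

$$-8\,\partial_i(\psi_0^2a^{ij}\partial_j\omega)=|\hat A|^2\psi_0^{-6}\omega^{-7}. \tag{29}$$

Let $\Theta(\omega)=\omega^{-6}/6$ for $\omega\ge1$, continued by its tangent line for $\omega<1$. The functional

$$\int4\psi_0^2|\nabla\omega|_a^2+|\hat A|^2\psi_0^{-6}\,\Theta(\omega)$$

is coercive and strictly convex on $1+\mathcal X^1$. Its minimizer satisfies $\omega\ge1$ by the maximum principle, and so does every positive solution of (29). Hence (29) has exactly one positive solution. Elliptic regularity gives $\Psi\in1+\mathcal X^k$.

The linearization of (4) has the coercive form $\mathcal Q_q(v)+7\int|\hat A|^2\Psi^{-8}v^2$. Thus $\Psi$ is a smooth function of

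$$z=(q,p)\in\mathcal Z^k:=\mathcal U^k\times H^{k-1}.$$

So is

$$H(z):=16\pi M_{\rm ADM}=-8\int\tilde\Delta\Psi=\int|\hat A|^2\Psi^{-7}-\tilde R\Psi. \tag{30}$$

The conformal metric does not contribute to the ADM flux, by (F), because $\operatorname{div}a$ and $\nabla\operatorname{tr}a$ are of quadratic order.

### C. Lapse, shift and Hamilton's equations

By (E) and the maximum principle, Eq. (5) has a unique solution $N\in1+\mathcal X^{k+1}$, and $0<N\le1$. By (7), the gauge is preserved exactly when

$$\nu\,a\hat Aa=\delta_\beta a+a'(q)\dot q,\qquad\text{that is,}\qquad \mathcal O\beta=-\operatorname{div}S(\nu\,a\hat Aa). \tag{31}$$

Theorem 2 gives a unique $\beta\in\mathcal X^k$ and a unique $\dot q\in H^{k-1}$. Both are smooth functions of $z$, as is $N$.

Let $k\ge5$. The right-hand sides of (6) define a variation $(\dot a,\dot\Psi,\dot{\hat A})\in H^{k-1}\times\mathcal X^{k-1}\times H^{k-2}$. By the Bianchi identities and Eqs. (5) and (31), it satisfies the linearizations of (3), (4) and (17). Let $\dot p$ be the corresponding variation of $a'(q)^*\hat A$, and set $V(z)=(\dot q,\dot p)$. This is a smooth map from $\mathcal Z^k$ to $H^{k-1}\times H^{k-2}$.

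The derivative of $z\mapsto(a,\Psi,\hat A)$ on $\mathcal Z^{k-1}$ sends $V$ to this variation. Indeed, the difference of the two satisfies the same linearized equations, with $\dot q=\dot p=0$. Its component $\dot a$ vanishes by Theorem 1, then $\dot{\hat A}$ by Sec. V A, and then $\dot\Psi$ by coercivity. The Einstein equations in our gauge are therefore equivalent to $\dot z=V(z)$.

The ADM momentum is $\pi^{ij}=-\sqrt\gamma K^{ij}$. Since it is traceless, $\pi:\delta\gamma=\hat A:\delta a$. By (27),

$$\int\pi:\delta\gamma=\int p\cdot\delta q. \tag{32}$$

For a variation that preserves the constraints, Regge and Teitelboim [21] give the local identity $\dot\gamma:\delta\pi-\dot\pi:\delta\gamma=\partial_l\mathcal B^l$, with

$$\mathcal B^l=\sqrt\gamma\,\gamma^{li}\gamma^{jm}\big[N(D_j\delta\gamma_{im}-D_i\delta\gamma_{jm})-\delta\gamma_{im}\partial_jN+\delta\gamma_{jm}\partial_iN\big]+\dots$$

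The omitted terms have the form $\beta\,\delta\pi$ or $\beta\,\pi\,\delta\gamma$. Up to terms covered by (F), $\mathcal B^l$ equals $\partial_j\delta\gamma_{lj}-\partial_l\delta\gamma_{jj}$. By (17) and $\det\sigma=1$, this in turn equals $-8\,\delta(a^{lj}\partial_j\Psi)$ up to such terms. The flux of $\mathcal B$ is therefore $\delta H$. Using the exterior derivative of (32), we find

$$\int\dot q\cdot\delta p-\dot p\cdot\delta q=\delta H .$$

Together with Appendix B, this proves the following.

**Theorem 3.** *The map $(q,p)\mapsto(\gamma,K)$ is a smooth bijection from $\mathcal Z^k$ onto the maximal vacuum data in the gauge (17) with $a-I\in H^k$, $\Psi-1\in\mathcal X^k$ and $\hat A\in H^{k-1}$. Distinct points give data that are not related by $\mathcal G$. The coordinates $(q,p)$ are canonical, and for $k\ge5$ the Einstein equations in this gauge are equivalent to*

$$\partial_tq=\frac{\delta H}{\delta p},\qquad \partial_tp=-\frac{\delta H}{\delta q}. \tag{33}$$

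*Moreover $H(q,p)\to+\infty$, uniformly in $p$, when $q$ tends to a boundary point of $\mathcal U^k$.*

## VI. Time evolution

### A. Reduction to two scalar wave equations

Let $k\ge5$. For a smooth function $f$ on $\mathcal Z^{k-1}$ with values in a Banach space, $\partial_tf$ will denote its derivative along $V$. This is a smooth function on $\mathcal Z^k$ with values in the same space. In particular $\partial_tN\in\mathcal X^k$ and $\partial_t\beta\in\mathcal X^{k-1}$.

We write $f_1\equiv f_2$ when $f_1-f_2$ is a smooth map from $\mathcal Z^k$ to $H^{k-1}$. For instance $DDN\equiv0$. With $g$ the spacetime metric, define

$$P=-N^2g^{\mu\nu}\partial_\mu\partial_\nu=\partial_t^2-2\beta^j\partial_j\partial_t-c^{jl}\partial_j\partial_l,\qquad c^{jl}=N^2\gamma^{jl}-\beta^j\beta^l .$$

Put $\partial_0=\partial_t-\beta\cdot\nabla$ and $\Gamma^i=\gamma^{jl}\Gamma^i_{jl}$. Equations (6) and the usual expression of the Ricci tensor give

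$$\partial_0\gamma=-2NK+\gamma\nabla\beta+\nabla\beta^T\gamma,$$

$$\partial_0K\equiv\tfrac N2\big(-\gamma^{jl}\partial_j\partial_l\gamma+\gamma\nabla\Gamma+\nabla\Gamma^T\gamma\big).$$

Applying $\partial_0$ to the first equation, we obtain

$$P\gamma\equiv\mathcal L_\zeta\gamma,\qquad \zeta:=\partial_0\beta-N^2\Gamma\in\mathcal X^{k-1}.$$

Since $\sigma$ is an algebraic function of $\gamma$, the chain rule gives

$$P\sigma\equiv-\delta_\zeta\sigma. \tag{34}$$

The right-hand side appears to be of second order, but the gauge condition gains one derivative. As $\sigma$ and its time derivatives are divergence-free,

$$(\operatorname{div}P\sigma)^i=-2\,\partial_m\beta^j\,\partial_j\partial_t\sigma^{im}-\partial_mc^{jl}\,\partial_j\partial_l\sigma^{im}.$$

This is a smooth map into $L^1\cap H^{k-2}$. By (22) and (34), $\mathcal O\zeta$ is a smooth map into $\mathcal W^k$. Hence $\zeta$ is a smooth map into $\mathcal X^k$, and $P\sigma\equiv0$.

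Finally, $Pq=E^*P\sigma+[P,E^*](\sigma-I)$, and the commutator is controlled by (9). We conclude that

$$Pq_A=\mathcal F_A(q,p),\qquad A=1,2, \tag{35}$$

where $\mathcal F:\mathcal Z^k\to H^{k-1}$ is smooth. The source is nonlocal, but it is of first order.

### B. The Cauchy problem

Equation (35) involves $p$ as well as $\partial_tq$. Recovering $p$ from $(q,\partial_tq)$ is the extended thin sandwich problem, whose solution need not be unique [4]. We avoid it by keeping $\nu$ as an auxiliary unknown.

For any positive $\nu\in2+\mathcal X^{k-1}$, Eqs. (25) and (31) define a linear map $\dot q=\mathcal M(q,\nu)p$ on $H^{k-1}$. This map is invertible, by York's thin sandwich argument [22]. Given $\dot q$, one must have

$$\hat A=\nu^{-1}a^{-1}\big(a'(q)\dot q+\delta_\beta a\big)a^{-1},$$

and (3) then determines $\beta$ uniquely, by (23) and (E).

Let $\mathcal E^k$ be the set of triples $y=(q,v,\nu)$ with $q\in\mathcal U^k$, $v\in H^{k-1}$ and $0<\nu\in2+\mathcal X^{k-1}$. Write $\nu_*(z)$ for the function $2N\Psi^{-6}$ on phase space. The maps

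$$\iota(z)=\big(q,\ \mathcal M(q,\nu_*(z))p,\ \nu_*(z)\big),\qquad \rho(y)=\big(q,\ \mathcal M(q,\nu)^{-1}v\big)$$

are smooth between $\mathcal Z^k$ and $\mathcal E^k$, and $\rho\circ\iota=\mathrm{id}$. The function $\mathcal N=\partial_t\nu_*$ is smooth from $\mathcal Z^k$ to $\mathcal X^{k-1}$.

Take $k\ge6$, and consider the system

$$\partial_tq=v,\qquad \partial_tv=2\beta\cdot\nabla v+c^{jl}\partial_j\partial_lq+\mathcal F,\qquad \partial_t\nu=\mathcal N, \tag{36}$$

where $\beta,c,\mathcal F,\mathcal N$ are evaluated at $\rho(y)$. Denote its right-hand side by $V_e(y)$. By (35), $V_e(\iota(z))=\iota'(z)V(z)$.

We solve (36) with $y(0)=\iota(z_0)$ by the usual iteration for quasi-linear wave equations [23]. Take a curve that lies in a small ball of $\mathcal E^k$ around $y(0)$ and is Lipschitz in $\mathcal E^{k-1}$. Evaluate $\beta,c,\mathcal F,\mathcal N$ along it, and solve the resulting linear system. The energy

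$$\int|v-\beta\cdot\nabla q|^2+N^2\gamma^{jl}\partial_jq\cdot\partial_lq+|q|^2,$$

applied to derivatives of order less than $m$, gives for $m\le k$

$$\|(q,v)(t)\|_{H^m\times H^{m-1}}\le Ce^{C'|t|}\Big(\|(q,v)(0)\|_{H^m\times H^{m-1}}+\Big|\int_0^t\|\text{source}\|_{H^{m-1}}\Big|\Big). \tag{37}$$

First apply (37) with $m=k$ to the difference between the solution and a fixed smooth approximation of the data. This shows that the new curve stays in the ball for a short uniform time. Its Lipschitz constant in $\mathcal E^{k-1}$ is then bounded in terms of the ball alone.

Next apply (37) with $m=k-1$ to the difference of two iterates. The maps $\beta,c,\mathcal F,\mathcal N$ are locally Lipschitz at level $k-1\ge5$, so the iteration contracts in $C([-T,T],\mathcal E^{k-1})$ for small $T$. The limit is bounded in $\mathcal E^k$, and it is continuous there because it solves the linear system. The same difference estimate gives uniqueness and Lipschitz dependence on the data.

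It remains to show that $\epsilon:=\nu-\nu_*(\rho(y))$ stays zero. Along the solution,

$$\partial_t\epsilon=\mathcal N(\rho(y))-\nu_*'(\rho(y))\,\rho'(y)\,V_e(y).$$

The right-hand side is a smooth map from $\mathcal E^k$ to $\mathcal X^{k-1}$, and it vanishes at every point $\iota(z)$. With $(q,p)=\rho(y)$, we also have

$$y-\iota(\rho(y))=\big(0,\ [\mathcal M(q,\nu)-\mathcal M(q,\nu-\epsilon)]p,\ \epsilon\big),$$

whose norm in $\mathcal E^k$ is at most $C\|\epsilon\|_{\mathcal X^{k-1}}$. Hence $\|\partial_t\epsilon\|_{\mathcal X^{k-1}}\le C\|\epsilon\|_{\mathcal X^{k-1}}$, and $\epsilon=0$ by Gronwall's lemma.

Thus $y=\iota(z)$ with $z=\rho(y)$, and $\dot z=\rho'\iota'V=V(z)$. Conversely, every solution of (33) gives a solution $\iota(z)$ of (36). We have proved the following.

**Theorem 4.** *Let $k\ge6$. For every $z_0\in\mathcal Z^k$ there is a $T>0$ such that (33) has a unique solution*

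$$z\in C([-T,T],\mathcal Z^k)\cap C^1([-T,T],\mathcal Z^{k-1}),\qquad z(0)=z_0 .$$

*The time $T$ is uniform near $z_0$, and there the solution is Lipschitz in the data for the norm of $\mathcal Z^{k-1}$. The associated spacetime metric solves the vacuum Einstein equations, $H$ is conserved, and $q_1,q_2$ obey the scalar wave equations (35).*

### C. The resulting constrained scheme

Given $(q,p)$ at some time, the metric is obtained in five steps, in the hierarchical spirit of Ref. [3]:

1. Solve the Monge–Ampère equation (11) with $h=Eq$, and set $a=\sigma^{2/3}$.
2. Solve the linear equation (26) for $Y$, and form $\hat A$ by (25).
3. Solve Eq. (4) for $\Psi$.
4. Solve Eq. (5) for $N$.
5. Solve Eq. (31) for $\beta$, with the same operator as in step 2.

One then advances $(q,p)$ by (33). No step uses the output of a later one, and each has exactly one solution at every point of $\mathcal Z^k$.

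## VII. Summary and conclusions

We have shown that the reduction to two scalar wave equations proposed in Ref. [1] can be made exact and global in amplitude. The determinant condition is uniquely solvable for every pair of potentials, both in Dirac gauge and in its convex variant. In the convex variant the potentials label distinct conformal geometries, and all the elliptic equations are uniquely solvable. The Einstein equations then form a well-posed canonical system, with $16\pi M_{\rm ADM}$ as Hamiltonian.

The momentum $p$ is entirely free. The field $q$ is subject only to the Yamabe condition, which every maximal vacuum slice satisfies. Since the mass is conserved, a solution cannot converge to a point where this condition fails.

These results have definite limits. The gauge covers an open set of conformal geometries on $\mathbb R^3$, and we have not shown that it covers all of them. The evolution theorem is local in time, and it does not exclude a blow-up of $q$ in a regular spacetime. Matter and excised black holes are not treated, and no numerical implementation is reported.

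## Appendix A: Invertibility of the operator $\Lambda_B$

Put $b=T(B)$, so that $b$ is uniformly positive and $b-I\in H^k$. For $u\in L^2$, let $v$ be a function with Hessian $\nabla^2\Delta^{-1}u$. Then $\|\nabla^2v\|_{L^2}=\|u\|_{L^2}$ and

$$u=\Lambda_Bu-(b-I):\nabla^2v. \tag{A1}$$

Choose $R$ so that $|b-I|\le1/2$ for $r\ge R$, and normalize $v$ so that $v$ and $\nabla v$ have zero mean on the ball $r<2R$. Equation (A1) and the interior $H^2$ estimate give

$$\|u\|_{L^2}\le C\big(\|\Lambda_Bu\|_{L^2}+\|v\|_{L^2(r<2R)}\big).$$

The last term is compact in $u$, so $\Lambda_B$ is semi-Fredholm. The same holds along the segment from $B$ to $I$, and $\Lambda_I$ is the identity. Thus $\Lambda_B$ has index zero.

If $\Lambda_Bu=0$, then $u\in L^1\cap L^2$ by (A1). Its Newtonian potential vanishes at infinity and solves $b:\nabla^2v=0$. It is a classical solution by elliptic regularity, and so it vanishes by the maximum principle. Hence $\Lambda_B$ and its adjoint are invertible on $L^2$.

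The operator $\Pi$ commutes with translations. The commutator of a derivative of order $m\le k$ with $\Lambda_B$, or with its adjoint, therefore maps $H^{m-1}$ into $L^2$. Difference quotients and induction on $m$ give invertibility on $H^m$.

## Appendix B: The mass at the boundary of $\mathcal U^k$

The divergence of the mass in such a limit was studied for time-symmetric data by Beig and Ó Murchadha [24]. We give a proof in our setting.

By (F), (29) and (30),

$$H(q,p)-H(q,0)=\int|\hat A|^2\psi_0^{-6}\omega^{-7}\ge0 .$$

The functional $\mathcal J_q(v)=\int8|\nabla v|_a^2+\tilde R(1+v)^2$ is minimized on $\mathcal X^1$ by $\psi_0-1$, with minimum $\int\tilde R\psi_0=-H(q,0)$. Hence

$$H(q,p)\ge-\mathcal J_q(v)\quad\text{for all }v\in\mathcal X^1. \tag{B1}$$

Let $q_*$ be a boundary point of $\mathcal U^k$, and evaluate $\tilde R$ at $q_*$. The form $\mathcal Q_{q_*}$ is non-negative and has a non-zero null vector. The absolute value $v_*$ of this vector is also null. It thus solves the homogeneous equation, and $v_*>0$ by the strong maximum principle.

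Suppose that $\int\tilde Rv=0$ for every null vector $v$. The Fredholm alternative then gives a $\psi\in1+\mathcal X^k$ with $8\tilde\Delta\psi=\tilde R\psi$. Adding a large multiple of $v_*$ makes $\psi$ positive. Equation (28) now implies $q_*\in\mathcal U^k$, a contradiction.

Some null vector $v$ therefore has $\int\tilde Rv\ne0$, and $\mathcal J_{q_*}(\lambda v)=\int\tilde R+2\lambda\int\tilde Rv$ is unbounded below for $\lambda\in\mathbb R$. For each fixed $\lambda$, $\mathcal J_q(\lambda v)$ is continuous in $q$. By (B1), $H(q,p)\to+\infty$ as $q\to q_*$, uniformly in $p$.
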